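\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\def\k{\Bbbk}
\def\cV{\mathcal V}
\def\cT{\mathcal T}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{A short proof of Reidemeister invariance for signed arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the odd Khovanov complex of a signed vector arrangement, introduced by Dancso and Licata, is invariant under hyperplane Reidemeister moves. All six moves follow from one lemma. The original statement needs amending: we show that the complex does not exist for every arrangement, and that one move fails in a degenerate case. We prove invariance whenever the two complexes exist and their scalars agree on the faces where both composites vanish. For unimodular arrangements, which include those of graphs and links, we give a closed formula for the scalars.
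\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a field $\k$ and a finite dimensional $\k$-vector space $V$. A \emph{signed arrangement} $\cV=\{V;\nu_1,\dots,\nu_n\}$ is a list of vectors of $V$, possibly zero or repeated, with a partition $[n]=[n]_+\sqcup[n]_-$ of the indices into positive and negative ones. A link diagram gives such an arrangement through its Tait graph. Dancso and Licata \cite{DL} attach to $\cV$ a cube of exterior algebras and multiply its edge maps by scalars so that the faces anticommute. The result is a bi-graded complex which generalizes the reduced odd Khovanov complex of \cite{ORS}. Their main result, \cite[Theorem 3.10]{DL}, says that its homotopy type is invariant under six Reidemeister moves.

In this paper we deduce all six moves from one lemma. The first part of the paper describes the cube in terms of the kernels and cokernels of the maps $\k^A\to V$, for $A\subseteq[n]$. Inner products disappear, and the edge maps in positive directions become the maps induced by inclusions. For unimodular arrangements the scalars are then given by an elementary sign rule, with no cocycle condition to verify.

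The second part treats the moves. In each of them the indices involved form the support of a linear functional or of a linear dependency, and either one provides an acyclic piece to cancel. The first move is a special case of the second. The two sides of the third move reduce to a single diagram, built from a plane and three lines in it. This makes the final comparison of differentials, which \cite{DL} leaves to the reader, immediate.

The theorem of \cite{DL} cannot be proved exactly as stated, for two reasons. The scalars need not exist, contrary to \cite[Lemma 3.4]{DL} (Example \ref{ex:none}). Also, the move $R2^\vee$ can change the homology when its two vectors are dependent (Example \ref{ex:dep}). In addition, anticommutation imposes nothing on a face where both composites vanish, so such faces need a convention; each of \cite{ORS,Bloom,Nikonov,DL} fixes one. Our Theorem \ref{thm:main} holds for arbitrary arrangements over any field, whenever the two complexes exist and their scalars agree on these faces. We fall short of the claims of \cite{DL} in one respect that we have not shown to be unavoidable: we do not remove this last condition. Remark \ref{rem:left} describes what is left out.

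The cancellations we use follow the pattern of Khovanov \cite{Khovanov} and Bar-Natan \cite{BarNatan}, and the comparison of scalars by a coboundary comes from \cite{ORS}. Bloom \cite{Bloom} showed that the complex of a link depends only on linear data. Apart from \cite{DL}, the closest work is that of Nikonov \cite{Nikonov}, who recognized the role of unimodularity and proved invariance for principally unimodular bipartite graph-links. His signs are obtained by an analysis of eighteen kinds of three-dimensional cube. Our sign rule extends the one used for the unsigned Tutte complex in \cite[Section 2.2]{DL}. It is similar in spirit to Scaduto's use of homology orientations \cite{Scaduto}. From these papers we use only definitions.

\subsection{Linear algebra of kernels and cokernels}\label{sec:linalg}

For a linear map $f:Q\to V$, put
$$T(f)=\Lambda(\coker f\oplus\ker f).$$
View $f$ as a two-term complex. A map of such complexes induces an algebra map on $T$, and a quasi-isomorphism induces an isomorphism.

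Let $Q'\subset Q$ have codimension one, let $q$ span $Q/Q'$, and let $f'=f|_{Q'}$. We define maps
$$u:T(f')\to T(f),\qquad v_q:T(f)\to T(f').$$
The map $u$ is induced by the inclusion. The definition of $v_q$ has two cases.
\begin{itemize}
\item If $f(q)\notin f(Q')$, the kernels agree and $\coker f=\coker f'/\k f(q)$. Then $v_q(x)=f(q)\wedge\tilde x$, for any lift $\tilde x$ of $x$.
\item If $f(q)\in f(Q')$, the cokernels agree and $\ker f'$ is a hyperplane in $\ker f$. Then $v_q$ is left contraction with the functional that is $0$ on $Q'$ and $1$ on $q$.
\end{itemize}
Note that $v_{-q}=-v_q$. Both $u$ and $v_q$ commute with the isomorphisms induced by quasi-isomorphisms of pairs $(f,f')$ that respect $q$.

Now let $\cV$ be an arrangement. For $A\subseteq[n]$ let $\nu_A:\k^A\to V$ send $e_i$ to $\nu_i$. Write $V_A$, $H_A$ and $W_A$ for its image, cokernel and kernel, and put $T_A=T(\nu_A)$. For $r\notin A$ we have maps $u_r:T_A\to T_{A\cup r}$ and $v_r=v_{e_r}:T_{A\cup r}\to T_A$. The latter is either multiplication by $\nu_r$ or the contraction $\iota_r$ with the coordinate $e_r^*$.

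We call distinct $r,t\notin B$ \emph{parallel over $B$, with factor $c$}, if $\nu_t\equiv c\nu_r\not\equiv0\pmod{V_B}$.

\begin{lemma}\label{lem:faces}
On the square with vertices $B$, $B\cup r$, $B\cup t$, $B\cup r\cup t$ the following hold.
\begin{enumerate}
\item $u_ru_t=u_tu_r\neq0$.
\item $u_rv_t=v_tu_r$, and this map is zero exactly when $r,t$ are parallel over $B$.
\item $v_tv_r=-c^2v_rv_t\neq0$, where $c$ is the factor if $r,t$ are parallel over $B$, and $c=1$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because the maps $u$ are functorial and preserve $1$.

Suppose $r,t$ are not parallel. Then $\nu_t\in V_{B\cup r}$ if and only if $\nu_t\in V_B$, so $v_t$ has the same formula on opposite edges, as does $v_r$. These operators commute with $u$ and anticommute with each other. The map $u_rv_t$ sends either $1$ to $\nu_t\neq0$, or a dependency with $t$-coordinate one to $1$. The map $v_tv_r$ is nonzero because the vectors or functionals involved are independent.

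Suppose $r,t$ are parallel. Then $u_rv_t$ multiplies by $\nu_t$, which vanishes in $H_{B\cup r}$. The map $v_tu_r$ vanishes because $e_t^*$ is zero on $W_{B\cup t}=W_B$. Finally, $W_{B\cup r\cup t}/W_B$ is spanned by a vector $w$ with $w_t=1$ and $w_r=-c$. Hence $\iota_r=-c\,\iota_t\ne0$ on $T_{B\cup r\cup t}$, and
$$v_tv_r=\nu_t\wedge\iota_r=-c^2\,\nu_r\wedge\iota_t=-c^2v_rv_t\neq0.\qedhere$$
\end{proof}

\section{The odd Khovanov complex of a signed arrangement}

\subsection{The hypercube}

Place $T_A$ at the vertex $A$ of the cube of subsets of $[n]$. An edge in a positive direction $r$ runs from $A$ to $A\cup r$ and carries $u_r$. An edge in a negative direction $t$ runs from $A\cup t$ to $A$ and carries $v_t$. Put $A_\pm=A\cap[n]_\pm$ and $\sigma=\frac12(|[n]_-|-|[n]_+|)$, and set
\begin{equation}\label{eq:deg}
\deg\ \Lambda^iH_A\otimes\Lambda^jW_A=\bigl(\,|A_+|-|A_-|+\sigma,\ \ \dim V+\sigma-2(|A_-|+i-j)\,\bigr).
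\end{equation}
Every edge map has degree $(1,0)$.

We check that this is the cube of \cite[Section 3.2]{DL}, where $A$ is written $\tilde S$. Their inner products identify the space at $A$ with $\Lambda(H_A\oplus W_A^*)$. Their map between $A$ and $A\cup r$ then has one of four types. For positive $r$ it is the quotient map if $\nu_r\notin V_A$, and left multiplication by $e_r^*$ otherwise. For negative $r$ it is the restriction map if $\nu_r\in V_A$, and left multiplication by $\nu_r$ otherwise.

\begin{lemma}
There are isomorphisms $\Lambda(H_A\oplus W_A^*)\cong T_A$ which preserve the bi-degrees and carry the edge maps of \cite{DL} to nonzero multiples of ours.
\end{lemma}

\begin{proof}
Let $R=\Lambda(V\oplus(\k^n)^*)$ act on $T_A$ from the right, vectors by multiplication and functionals by contraction. If $\omega_A$ spans the top exterior power of $W_A$, then $y\mapsto\omega_Ay$ is an isomorphism of right $R$-modules $\Lambda(H_A\oplus W_A^*)\to T_A$. Both families of edge maps are $R$-linear, so it suffices to compare them on generators. In the four types, our map sends $\omega$ to a nonzero multiple of $\omega$, $\omega e_r^*$, $\omega$ and $\omega\nu_r$ respectively, as required.

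In \cite{DL} the degree of $\Lambda^iH_A\otimes\Lambda^kW_A^*$ is $(s,\ s+\dim H_A+\dim W_A-2i-2k)$, with $s=|A_+|-|A_-|+\sigma$. Substituting $k=\dim W_A-j$ and $\dim H_A-\dim W_A=\dim V-|A|$ gives \eqref{eq:deg}.
\end{proof}

\subsection{Scalar assignments}

Suppose the edges of the cube are given nonzero scalars. The \emph{ratio} of a face is the quotient of the products of the scalars along its two directed paths. A \emph{zero face} is one on which both composites vanish. By Lemma \ref{lem:faces}, these are the faces spanned by two parallel indices of opposite signs. For a zero face we put the path that begins with $v$ in the numerator.

\begin{definition}
A \emph{scalar assignment} $\epsilon$ is a choice of nonzero scalars on the edges which makes every face anticommute. The resulting complex is denoted $\cT(\cV,\epsilon)$. We call $\epsilon$ \emph{standard} if every zero face has ratio $-1$.
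\end{definition}

Anticommutation determines the ratio of every nonzero face. The ratios of the zero faces play the part of the types X and Y of \cite{ORS}.

\begin{lemma}\label{lem:gauge}
Consider a diagram of linear maps on the directed edges of a contractible cubical complex. Two systems of nonzero edge scalars with the same ratio on every square give isomorphic diagrams.
\end{lemma}

\begin{proof}
Their quotient is a $1$-cocycle with values in $\k^\times$, hence the coboundary of a function on the vertices. Multiply the space at each vertex by the value of this function.
\end{proof}

Thus all standard assignments give isomorphic complexes, which we denote by $\cT(\cV)$. The value $-1$ is immaterial, since scaling $\Lambda^iH_A\otimes\Lambda W_A$ by $\lambda^i$ multiplies the ratios of all zero faces by $\lambda$.

Call $\cV$ \emph{unimodular} if the factor $c$ is $\pm1$ whenever two indices are parallel over a set. The columns of a totally unimodular matrix have this property, because $c$ is a quotient of two minors. So the arrangements of graphs and links are unimodular. Over $\mathbb F_2$ and $\mathbb F_3$, every arrangement is.

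\begin{proposition}\label{prop:signs}
If $\cV$ is unimodular, a standard assignment is given by
$$\epsilon(A\to A\cup r)=(-1)^{|\{s\in A_+\,:\,s<r\}|},\qquad \epsilon(A\cup t\to A)=(-1)^{|A_+|}.$$
\end{proposition}

\begin{proof}
A face with a positive direction has ratio $-1$, and its maps commute by Lemma \ref{lem:faces}. A face with two negative directions has ratio $1$, and its maps anticommute because $c^2=1$.
\end{proof}

\begin{example}\label{ex:none}
Let $\k$ have characteristic zero. In $\k^2$ take the positive vectors $\nu_1=(1,1)$, $\nu_2=(1,2)$ and the negative vectors $\nu_3=(1,0)$, $\nu_4=(0,1)$. We claim that there is no scalar assignment.

Suppose there is one. Apply Lemmas \ref{lem:faces}(1) and \ref{lem:gauge} to the four squares in the directions $1,2$. After rescaling the vertices, all positive edges carry $\pm1$. Two negative edges that are opposite in a nonzero face with a positive direction then carry the same scalar up to sign.

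Let $i\in\{1,2\}$ and $t\in\{3,4\}$. The edge $\{i,t\}\to\{i\}$ is opposite to $\{t\}\to\emptyset$. The edge $\{i,3,4\}\to\{i,t\}$ is opposite to $\{1,2,3,4\}\to\{1,2,t\}$. The faces involved are nonzero, because $\nu_i,\nu_t$ is a basis. Hence the face from $\{1,3,4\}$ to $\{1\}$ and the face from $\{2,3,4\}$ to $\{2\}$ have the same ratio up to sign. But $3,4$ are parallel over $\{1\}$ with factor $-1$, and over $\{2\}$ with factor $-\frac12$. Lemma \ref{lem:faces}(3) now gives $1=\pm\frac14$, a contradiction.

The existence proof in \cite[Lemma 3.4]{DL} cancels a composite of three edge maps, and this composite can be zero.
\end{example}

\section{Reidemeister invariance}

\subsection{The moves}\label{sec:moves}

The \emph{support} of a dependency $w\in W_{[n]}$ is $\{i:w_i\ne0\}$, and that of a functional $\varphi\in V^*$ is $\{i:\varphi(\nu_i)\neq0\}$. The moves of \cite[Section 3.1]{DL} are phrased using the Gale dual vectors $\nu_i^\vee=e_i^*|_{W_{[n]}}$. A relation $\sum a_i\nu_i^\vee=0$ holds exactly when $a_i=\varphi(\nu_i)$ for some $\varphi$. So the moves $\cV\leftrightarrow\cV'$ read as follows.

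\begin{itemize}
\item $R2$: The set $D=\{l,m\}$ has opposite signs and is the support of a dependency. Then $\cV'$ is obtained by deleting $\nu_l$ and $\nu_m$. The move $wR1$ is the case $\nu_l=\nu_m=0$.
\item $R2^\vee$: The set $D=\{l,m\}$ has opposite signs and is the support of a functional, and $\nu_l,\nu_m$ are independent. Then $\cV'$ consists of the images of the other vectors in $V/V_D$. The move $wR1^\vee$ is the case $\nu_l^\vee=\nu_m^\vee=0$, where independence is automatic.
\item $R3$: The set $D=\{l,m,p\}$, with $l,m$ positive and $p$ negative, is the support of a functional $\varphi$. Its values on $\nu_l,\nu_m,\nu_p$ are $-1,\alpha_m,\alpha_p$. Then $\cV'$ lies in $V/\k\nu_l$. It has $\nu_l'=\alpha_p\nu_m-\alpha_m\nu_p$, with the sign of $l$ reversed, and $\nu'_i=\nu_i$ for $i\neq l$.
\item $R3^\vee$: As $R3$, with $l,m$ negative and $p$ positive.
\end{itemize}

\begin{example}\label{ex:dep}
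Independence is not required in the move $R2^\vee$ of \cite{DL}, but it is necessary. Let $V=\k$ and $\nu_l=\nu_m=1$, with opposite signs. The move $R2$ gives the empty arrangement in $\k$, whose homology has dimension two. Since $\nu_l^\vee=-\nu_m^\vee$, the unrestricted move $R2^\vee$ would give the empty arrangement in the zero space, whose homology has dimension one.
\end{example}

Rescaling a vector only multiplies edge maps by scalars, so it does not change the collection of complexes $\cT(\cV,\epsilon)$. In $R3$ and $R3^\vee$ we therefore rescale so that $\varphi(\nu_l)=\varphi(\nu_m)=\varphi(\nu_p)=1$. Identifying $V/\k\nu_l$ with $\ker\varphi$, we get
\begin{equation}\label{eq:triangle}
\nu_l'=\nu_p-\nu_m,\qquad \nu_m'=\nu_m-\nu_l,\qquad \nu_p'=\nu_p-\nu_l,\qquad \nu_i'=\nu_i\quad(i\notin D).
\end{equation}

From now on $X$ ranges over the subsets of $[n]\setminus D$. The vertex $X$ for $\cV'$ \emph{corresponds} to the vertex $X$ for $\cV$ in $R2$, and to $X\cup D$ in $R2^\vee$. In $R3$ and $R3^\vee$, the vertex $X\cup I$ for $\cV$ corresponds to $X\cup I'$ for $\cV'$ according to the following table.
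\begin{equation}\label{eq:table}
\begin{array}{c|c|c|c|c|c}
I & l\text{ or }m & lm & lp & mp & lmp\\ \hline
I' & \emptyset & m & p & l & lm\text{ or }mp\\ \hline
\Pi & 0 & \Pi_{lm} & \Pi_{lp} & \Pi_{mp} & P
\end{array}
\end{equation}
The last row is for later use: $P\subset\k^D$ is the plane of vectors with coordinate sum zero, and $\Pi_{ab}=\k(e_a-e_b)$. Two faces correspond if their vertices do.

\begin{theorem}\label{thm:main}
Let $\cV$ and $\cV'$ be signed arrangements related by one of the six moves, with $R3$ and $R3^\vee$ normalized as in \eqref{eq:triangle}. Let $\epsilon$ and $\epsilon'$ be scalar assignments which give the same ratio to corresponding zero faces. Then $\cT(\cV,\epsilon)$ and $\cT(\cV',\epsilon')$ are homotopy equivalent as bi-graded complexes.
\end{theorem}

\subsection{Cancellation}

For $I\subseteq D$ put $C_I=\bigoplus_XT_{X\cup I}$. Write the differential as $d_0+d_D$, where $d_D$ collects the edges with directions in $D$. Since all faces anticommute, $d_0^2=d_D^2=d_0d_D+d_Dd_0=0$. So the complexes $(C_I,d_0)$ sit at the vertices of a cube with directions $D$.

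If $D$ is the support of a functional $\varphi$, we set
$$O=\emptyset,\qquad T^\circ_X=T(\k^X\to\ker\varphi).$$
If $D$ is the support of a dependency $w$, we set
$$O=D,\qquad T^\circ_X=T(\k^{X\cup D}/\k w\to V).$$
Let $I\subseteq D$ be a \emph{neighbor} of $O$, meaning that they differ in one element $a$. In the first case the inclusion of $\k^X\to\ker\varphi$ in $\nu_{X\cup I}$ is a quasi-isomorphism, because $\varphi(\nu_a)\ne0$. In the second case $\k^{X\cup I}\to\k^{X\cup D}/\k w$ is an isomorphism, because $w_a\neq0$. Either way we identify $T_{X\cup I}$ with $T_X^\circ$.

\begin{lemma}\label{lem:key}
There are exact sequences
$$0\to T^\circ_X\to T_{X\cup O}\to T^\circ_X\to0$$
whose left terms form a subcomplex $C^\circ$ of $C_O$. An edge from $O$ to a neighbor restricts to a nonzero scalar on the left term. An edge from a neighbor to $O$ induces a nonzero scalar into the right term.
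\end{lemma}

\begin{proof}
For a functional, the two maps are the inclusion and contraction with $\varphi$. An outgoing edge $u_a$ restricts to the identity of $T_X^\circ$. An incoming edge $v_a$ sends $y\in T_X^\circ$ to $\nu_a\wedge y$, which contracts to $\varphi(\nu_a)y$. The map $d_0$ preserves the left terms because $\nu_s\in\ker\varphi$ for $s\notin D$.

For a dependency, the two maps are multiplication by $w$ and reduction modulo $w$. An outgoing edge $v_a=\iota_a$ sends $w\wedge y$ to $w_ay$ for $y\in T_{X\cup I}$. An incoming edge $u_a$ induces the identity. The map $d_0$ preserves the multiples of $w$ because $w_s=0$ for $s\notin D$.
\end{proof}

Suppose now that $|D|\ge2$, and that in the cube of the $C_I$ exactly one edge enters $O$, say from $J$. Then no edge enters $J$, so $C^\circ\oplus\bigoplus_{I\neq O,J}C_I$ is a subcomplex of $\cT(\cV,\epsilon)$. The quotient is the cone of the isomorphism $C_J\to C_O/C^\circ$, so it is acyclic. Some edge leaves $O$, so $d_D$ is injective on $C^\circ$. Hence $C^\circ\oplus d_DC^\circ$ is an acyclic subcomplex of our subcomplex, and we may divide by it. Over a field quasi-isomorphisms are homotopy equivalences, so
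\begin{equation}\label{eq:K}
\cT(\cV,\epsilon)\simeq K:=\Bigl(\bigoplus_{I\neq O,J}C_I\Bigr)\Big/d_DC^\circ.
\end{equation}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{The moves $R2$ and $R2^\vee$, including $wR1$ and $wR1^\vee$.} One edge enters $O$ and one leaves it, and $d_DC^\circ$ is the whole target of the latter. So \eqref{eq:K} gives $K=C_{D\setminus O}$.

For $R2$ this is $C_\emptyset$, which is the cube of $\cV'$. For $R2^\vee$ it is $C_D$. As $\k^D\to V_D$ is an isomorphism, dividing by this acyclic complex identifies $C_D$ with the cube of $\cV'$. The identification lowers $|A_+|$ and $|A_-|$ by one and $\dim V$ by two, so it preserves \eqref{eq:deg}. In both cases Lemma \ref{lem:gauge} replaces the restriction of $\epsilon$ by $\epsilon'$.

\smallskip
\emph{The move $R3$.} In $\cV$ the set $D$ is the support of $\varphi$, and the only edge entering $O=\emptyset$ comes from $J=p$. In $\cV'$ it is the support of the dependency $w=e_l+e_m-e_p$, and the only edge entering $O=D$ comes from $J=lp$. So \eqref{eq:K} applies to both sides. It gives complexes $K$ and $K'$, made from the first and second rows of \eqref{eq:table}.

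For $\Pi$ in the third row, let $T(X,\Pi)$ be $T$ of the restriction $\k^X\oplus\Pi\to\ker\varphi$ of $\nu_{[n]}$. Both rows are identified with these spaces.
\begin{itemize}
\item For $\cV$ we have $\Pi=P\cap\k^I$. The inclusion of $\k^X\oplus\Pi\to\ker\varphi$ in $\nu_{X\cup I}$ is a quasi-isomorphism, since the quotient is an isomorphism $\k\to\k$.
\item For $\cV'$, consider the map $\k^D\to P$ sending $e_l,e_m,e_p$ to $e_p-e_m$, $e_m-e_l$, $e_p-e_l$. It has kernel $\k w$ and takes $\k^{I'}$ isomorphically onto $\Pi$. By \eqref{eq:triangle} it identifies $\nu'_{X\cup I'}$ with $\k^X\oplus\Pi\to\ker\varphi$.
\end{itemize}
For the doubled entries of the table these are the identifications used in Lemma \ref{lem:key}. Dividing by $d_DC^\circ$ therefore glues the two copies of $T(X,0)$ in $K$, and the two copies of $T(X,P)$ in $K'$, by nonzero scalars. Passing from $\cV$ to $\cV'$ lowers $|A_+|$ and $\dim V$ by one and raises $\sigma$ by one, so the degrees \eqref{eq:deg} agree.

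Thus $K$ and $K'$ have the same terms $T(X,\Pi)$. They sit at the vertices of the contractible complex $\Sigma=\Sigma_0\times[0,1]^{n-3}$, where $\Sigma_0$ is the disc formed by two squares that share the two edges into $\Pi_{lm}$:
$$\xymatrix@R=4mm@C=14mm{
\Pi_{lp}\ar[r]\ar[ddr] & 0\ar[dr] & \\
 & & \Pi_{lm}.\\
\Pi_{mp}\ar[uur]\ar[r] & P\ar[ur] & }$$
By the naturality noted in Section \ref{sec:linalg}, each edge of $\Sigma$ carries the same map in $K$ and $K'$, up to a nonzero scalar. In a direction $s\notin D$ the map is $u_s$ or $v_s$. Along $\Sigma_0$ it is $u$ when $\Pi$ grows and $v_q$ when $\Pi$ shrinks, where on both sides $q$ has $p$-coordinate $1$.

Every square of $\Sigma$ is the image of a face for $\cV$ and of a corresponding face for $\cV'$. The gluing only rescales vertices, so the ratios of the square in $K$ and $K'$ are those of the two faces. If the composites around the square are nonzero, the two ratios are equal because both squares anticommute. If the composites are zero, the ratios are equal by hypothesis. Lemma \ref{lem:gauge} gives $K\cong K'$.

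\smallskip
\emph{The move $R3^\vee$.} Now exactly one edge leaves $O$ on each side, going to $p$ for $\cV$ and to $lp$ for $\cV'$. Pass to the dual complexes. The conclusion of Lemma \ref{lem:key} is preserved by duality, with $C^\circ$ replaced by its annihilator. So the argument for $R3$ applies with all maps transposed, and only two details change.

First, passing to $\cV'$ now lowers each of $|A_-|$, $\dim V$ and $\sigma$ by one, which again preserves \eqref{eq:deg}. Second, the maps $v_q$ along $\Sigma_0$ have $q=e_m-e_l$, except that $q=e_l-e_m$ on the edges of direction $l$ for $\cV$. This sign occurs on both of two opposite edges of a face, so it affects no ratio.
\end{proof}

\begin{corollary}\label{cor:standard}
Let $\cV$ and $\cV'$ be related by one of the six moves, with $\alpha_m,\alpha_p=\pm1$ in $R3$ and $R3^\vee$. If both have standard assignments, and in particular if both are unimodular, then $\cT(\cV)\simeq\cT(\cV')$. This covers all moves of signed graphs and link diagrams, and all moves over $\mathbb F_2$ and $\mathbb F_3$.
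\end{corollary}

\begin{proof}
The normalization \eqref{eq:triangle} now only changes the signs of vectors. Replacing $\nu_t$ by $-\nu_t$ changes at most the sign of $v_t$, on all edges of direction $t$, so it affects no ratio. Apply Theorem \ref{thm:main} and Proposition \ref{prop:signs}.
\end{proof}

\begin{remark}
Suppose both arrangements are given by totally unimodular integer matrices, and that $\varphi$ and $w$ are integral with values $\pm1$ on $D$, as they are for graphs. Then the groups $H_A$ and $W_A$ are free abelian, all scalars above are $\pm1$, and all subcomplexes and quotients used are free. Bounded acyclic complexes of free abelian groups are contractible, so Corollary \ref{cor:standard} holds over $\mathbb Z$ with the same proof.
\end{remark}

\begin{remark}\label{rem:left}
It is also asserted in \cite[Lemma 3.4]{DL} that all scalar assignments give the same homology. The argument there is that of Lemma \ref{lem:gauge}, so it compares only assignments with equal ratios on the zero faces. We neither use nor prove the stronger assertion.

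For the first two pairs of moves, every assignment for $\cV$ restricts to one for $\cV'$ that satisfies the hypothesis of Theorem \ref{thm:main}. For the third pair the hypothesis is a real restriction. Take $\nu_l=(1,0)$, $\nu_m=(1,x)$ and $\nu_p=(1,1)$ with $x\neq0,1$, and apply $R3$. The ratios of the six faces of a cube satisfy one relation. By Lemma \ref{lem:faces} it forces the two zero faces for $\cV$ to have equal ratios, and those for $\cV'$ to differ by the factor $(1-x)^2$. Unless $(1-x)^2=1$, no pair of assignments satisfies the hypothesis. We do not know whether the conclusion of the theorem can fail when the hypothesis does.
\end{remark}

\begin{thebibliography}{ORS}

\bibitem[BN]{BarNatan}
D.~Bar-Natan, \emph{On Khovanov's categorification of the Jones polynomial}, Algebr. Geom. Topol. \textbf{2} (2002), 337--370.

\bibitem[Bl]{Bloom}
J.~Bloom, \emph{Odd Khovanov homology is mutation invariant}, arXiv:0903.3746.

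\bibitem[DL]{DL}
Z.~Dancso and A.~Licata, \emph{Odd Khovanov homology for hyperplane arrangements}, arXiv:1205.2784. Section and statement numbers refer to the arXiv version.

\bibitem[Kh]{Khovanov}
M.~Khovanov, \emph{A categorification of the Jones polynomial}, Duke Math. J. \textbf{101} (2000), 359--426.

\bibitem[Ni]{Nikonov}
I.~Nikonov, \emph{Odd Khovanov homology of principally unimodular bipartite graph-links}, arXiv:1006.0161.

\bibitem[ORS]{ORS}
P.~Ozsv\'ath, J.~Rasmussen and Z.~Szab\'o, \emph{Odd Khovanov homology}, arXiv:0710.4300.

\bibitem[Sc]{Scaduto}
C.~Scaduto, \emph{Instantons and odd Khovanov homology}, J. Topol. \textbf{8} (2015), 744--810.

\end{thebibliography}

\end{document}
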